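\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}

\begin{document}

\title{Maximal cross-Kerr interaction in a four-level atomic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strongest cross-Kerr interaction that one four-level atom in the N-configuration can generate when the control field and detunings may depend on time. For two modes with coupling $g$ and at most $n$ photons each, the shortest time that produces $\exp(-i\chi\hat n_a\hat n_c)$ with asymptotically vanishing error is $(4+o(1))\chi n^{3/2}/g$ when $n^{-2}\ll\chi\ll n^{-1}$. The maximal interaction strength is therefore $g/(4n^{3/2})$. We prove that no control exceeds it and construct a pulse sequence that attains it, with no weak-probe or large-detuning approximation. For unequal couplings and photon numbers our upper and lower bounds agree asymptotically to within $7\%$. For larger angles the shortest time is of order $\sqrt n/g$, however small the error.
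\end{abstract}

\maketitle

\section{Introduction}

In a cross-Kerr interaction every photon in one field mode shifts the phase of a second mode. The effect underlies proposals for optical quantum computation \cite{MNS} and nondemolition photon counting \cite{MNBS}. With $\hbar=1$ its Hamiltonian is $K\hat n_a\hat n_c$, and after a time $T$ it produces the gate
\begin{equation}
\exp(-i\chi\hat n_a\hat n_c),\qquad \chi=KT. \label{gate}
\end{equation}

A standard route to a large $K$ is the four-level N-configuration of Schmidt and Imamo\u{g}lu \cite{SI}. Sinclair and Korolkova \cite{SK} derived the interaction between quantised probes from the energy of the perturbed dark state,
\begin{equation}
E_1\approx-\frac{\Omega_a^2\,\Omega_c^2}{4\delta_3(\Omega_a^2+|\Omega_b|^2)}. \label{static}
\end{equation}
Here $\Omega_a=2g_a\sqrt{n_a}$ and $\Omega_c=2g_c\sqrt{n_c}$ are the probe Rabi frequencies, $\Omega_b$ is that of the control field, and $\delta_3$ is the detuning of the fourth level. A pure cross-Kerr term emerges for $\Omega_a\ll|\Omega_b|$ and $\Omega_c\ll|\delta_3|$, so accuracy is paid for with strength. Later work enlarged the coefficient with light shifts \cite{BHP}, cancelled unwanted orders by tailoring the levels \cite{JL}, and bounded the rates available from single emitters and ensembles \cite{JKHE}. All of it is perturbative.

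A second line of work drives an auxiliary atom, coupled to the modes either dispersively \cite{PMF,Wang,Crane} or resonantly \cite{MM,Huang}. The closest result is that of Fong and Lau \cite{FL}. They use quantum signal processing to build exact number-dependent phase gates, including single-mode gates with Jaynes-Cummings coupling. Their two-mode cross-Kerr gate is dispersive, and its duration is $4\pi$ divided by the dispersive shift. To our knowledge, the largest cross-Kerr rate allowed by given atom-field couplings has not been determined.

We find this rate for the N-configuration. A geometric argument gives a speed limit for every control. To reach it, we split the atom into two independent spins and write the cross-Kerr phase as a sum of single-variable functions. A Chebyshev polynomial makes each term run at full speed, so that the durations add up to exactly the limit.

Mode $a$ couples levels 1 and 2, mode $c$ couples levels 3 and 4, and the control field, taken to be classical, couples levels 2 and 3. We treat a closed system in the rotating-wave approximation. An input $\ket{1,n_a,n_c}$ then remains in the span of
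\begin{equation}
\begin{array}{ll}
\ket{1,n_a,n_c}, & \ket{2,n_a-1,n_c},\\
\ket{3,n_a-1,n_c}, & \ket{4,n_a-1,n_c-1},
\end{array}
\end{equation}
which we label $\ket1,\dots,\ket4$. We consider all photon numbers $0\le n_a\le N_a$, $0\le n_c\le N_c$, and define
\begin{equation}
\begin{array}{ll}
G_a=g_a\sqrt{N_a},\quad & x=\sqrt{n_a/N_a},\\
G_c=g_c\sqrt{N_c}, & y=\sqrt{n_c/N_c}.
\end{array}
\end{equation}
Let $X_{jk}=\ket j\bra k+\ket k\bra j$ and $Z_{jk}=\ket j\bra j-\ket k\bra k$. The Hamiltonian of Ref.~\cite{SK} reads
\begin{align}
\hat H&=G_ax\,X_{12}+G_cy\,X_{34}+\hat h, \label{ham}\\
\hat h&=\tfrac12\left(\Omega_b\ket2\bra3+{\rm h.c.}\right)+\sum_{j=1}^3\delta_j\ket{j+1}\bra{j+1}.
\end{align}
The same matrix applies when $n_a$ or $n_c$ vanishes, because the nonexistent states then decouple from $\ket1$. The couplings $g_a,g_c>0$ are fixed. The controls $\Omega_b(t)$ and $\delta_j(t)$ are arbitrary piecewise continuous functions, of finite but unrestricted amplitude.

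We take $0<\chi\le\pi$; negative angles are treated in the same way. Write $M=\chi N_aN_c$ for the largest phase in the gate and $U(x,y)$ for the propagator of (\ref{ham}). A protocol has error at most $\epsilon$ if, for one global phase $\vartheta$ and all photon numbers in the range,
\begin{equation}
\left\Vert U(x,y)\ket1-e^{i\vartheta}e^{-iMx^2y^2}\ket1\right\Vert\le\epsilon. \label{err}
\end{equation}
The subspaces are orthogonal, so (\ref{err}) bounds the error for every superposition. It includes self-phase modulation and residual entanglement with the atom. We denote by $T_\epsilon$ the infimum of the durations of such protocols.

Two elementary operations will be used. First, a short strong pulse applies, up to a global phase, any unitary that is block diagonal on the levels $\{1\},\{2,3\},\{4\}$. Its duration and error tend to zero as its amplitude grows. In bounding $T_\epsilon$ we may therefore treat pulses as instantaneous, provided that the resulting error is below $\epsilon$. Second, $X_{12}$ and $X_{34}$ commute, and pulses that flip the sign of level 1 or level 4 reverse them separately. Free evolution with suitably timed flips thus gives
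\begin{equation}
e^{-i(s_axX_{12}+s_cyX_{34})}\quad\text{in time}\quad
\max\left(\frac{|s_a|}{G_a},\frac{|s_c|}{G_c}\right). \label{free}
\end{equation}

\section{Quantum Signal Processing}

Consider a spin one-half and a real parameter $\xi$. A {\it sequence} $u(\xi)$ is a finite product of steps $e^{-i\tau\xi\sigma_z}$ and pulses $e^{i\phi\sigma_x}$, where the $\tau>0$ and $\phi$ do not depend on $\xi$. Its {\it length} is the sum of the $\tau$. We need four facts about sequences. Conjugation by the pulse $e^{i\pi\sigma_x/4}$ turns $\sigma_z$ into $\sigma_y$, so any rotation that they provide about $z$ is also available about $y$.

{\it A. Polynomials.} Let $P(\xi)=\sum_{|j|\le d}c_je^{2ij\tau\xi}$ have real coefficients and satisfy $|P|\le1$. Then $P$ is the upper-left element of a sequence of length $2d\tau$, the highest frequency in $P$.

This is the basic theorem of quantum signal processing \cite{SLR,LYC,Haah}, and we recall its proof. The Fej\'er-Riesz theorem supplies a $Q$ of the same form, with real coefficients and $|P|^2+|Q|^2=1$. Let $u\in SU(2)$ have first row $(P,iQ)$. In $z=e^{i\tau\xi}$, the exponents of $P$ and $Q$ run from $-D$ to $D$ in steps of two, with $D=2d$. The coefficient of $z^{2D}$ in the normalisation shows that the real vectors $(P_D,Q_D)$ and $(P_{-D},Q_{-D})$ of extreme coefficients are orthogonal.

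Multiplying $u$ on the right by a pulse rotates $(P,Q)$ through a real angle, which we choose so that $P_D=Q_{-D}=0$. Multiplying next by $e^{i\tau\xi\sigma_z}$ replaces $(P,Q)$ by $(zP,Q/z)$ and lowers $D$ by one. At $D=0$ a single pulse remains, which completes the factorisation. For any real $F$ we also have
\begin{equation}
\Vert u-e^{-iF\sigma_z}\Vert^2=2-2\,{\rm Re}(Pe^{iF})\le2|P-e^{-iF}|. \label{close}
\end{equation}

{\it B. Smooth rotations about $z$.} Let $F$ be odd, smooth and supported in $(-\ell/2,\ell/2)$. Suppose that, for some $\mu\ge1$,
\begin{equation}
|F'|\le L,\qquad |F^{(j)}|\le C_j\mu^j\quad(j\ge2). \label{hyp}
\end{equation}
For every $\Lambda\ge\mu$ there is a sequence of length at most $L+\Lambda$ such that
\begin{equation}
\Vert u(\xi)-e^{-iF(\xi)\sigma_z}\Vert^2\le C'_k\,\mu\,(\mu/\Lambda)^k \label{smooth}
\end{equation}
for $|\xi|\le\ell/2$ and all $k\ge1$. The constants $C'_k$ depend only on $\ell$ and the $C_j$.

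To see this, expand $e^{-iF}$ in a Fourier series of period $\ell$. The coefficients $c(\omega)=\ell^{-1}\int e^{-i(F+\omega\xi)}d\xi$ are real because $F$ is odd. For $|\omega|>L+\Lambda$, let $f$ be the derivative of $F+\omega\xi$ with respect to $\mu\xi$. Then $|f|\ge(|\omega|-L)/\mu\ge1$, and the derivatives of $f$ in this variable are bounded by the $C_j$. Integration by parts has no boundary terms and replaces an amplitude $A$ by $-i(A/f)'$. After $k+1$ integrations every term has at least $k+1$ powers of $1/f$, so
\begin{equation}
c(\omega)=O\!\left([\mu/(|\omega|-L)]^{k+1}\right).
\end{equation}
The moduli of these coefficients sum to $\delta=O(\mu(\mu/\Lambda)^k)$. Discard them and divide the remaining series by $1+\delta$. The result obeys $|P|\le1$ and $|P-e^{-iF}|\le2\delta$. Fact A and (\ref{close}) now give (\ref{smooth}).

{\it C. A quartic rotation about $x$.} Define
\begin{equation}
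p(\xi)=\frac{\xi^4}{12}-\frac{\xi^2}{2},\qquad m(R)=\max_{0\le\xi\le R}|p'(\xi)|.
\end{equation}
The derivative $p'=\xi^3/3-\xi$ is $2/3$ times the third Chebyshev polynomial of $\xi/2$. It equals $-2/3$ at $\xi=1$ and $+2/3$ at $\xi=2$, and
\begin{equation}
m(R)=\begin{cases}R-R^3/3,&0\le R\le1,\\ 2/3,&1\le R\le2.\end{cases} \label{slope}
\end{equation}
Fix $\eta>0$ and $1/2<\nu<1$, and put $w=M^{-\nu}$. We claim that, for large $M$, a sequence of length at most $(|\kappa|m(R)+\eta)M$ reproduces
\begin{equation}
e^{-i\kappa Mp(\xi)\sigma_x}\quad(|\xi|\le R) \label{quartic}
\end{equation}
with error $O(Mw^2)$, uniformly for $|\kappa|\le3$ and $2/3\le R\le2$.

Choose a smooth odd function $s$ with $|s|\le1$ and $s(t)={\rm sgn}\,t$ for $|t|\ge1$. Set
\begin{equation}
F=\kappa Mp(\xi)\,s(\xi/w),\qquad S=e^{-i\pi s(\xi/w)\sigma_y/4}.
\end{equation}
For $|\xi|\ge w$ we have $S\sigma_zS^\dagger={\rm sgn}(\xi)\,\sigma_x$, so $Se^{-iF\sigma_z}S^\dagger$ equals (\ref{quartic}). For $|\xi|<w$ both operators are within $|\kappa|Mw^2/2$ of the identity. It remains to realise the three factors by Fact B.

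Let $b(t)$ decrease smoothly from $1$ for $t\le0$ to $0$ for $t\ge1$. For a fixed $\zeta\in(0,1)$, replace $p$ in $F$ by
\begin{equation}
\tilde p(\xi)=b\big(\zeta(|\xi|-3)\big)\int_0^{|\xi|}p'(t)\,b\!\left(\frac{t-R}{\zeta}\right)dt.
\end{equation}
This function is smooth, even and compactly supported. It equals $p$ on $[-R,R]$, and $|\tilde p'|\le m(R)+O(\zeta)$ with an absolute constant.

Take $\mu=1/w$. For $|\xi|\ge w$ we have $F^{(j)}=O(M)$, and $M\le\mu^2$. For $|\xi|\le w$ we have $F^{(j)}=O(Mw^{2-j})$, and $Mw^2\le1$. Hence (\ref{hyp}) holds with $L=|\kappa|M[m(R)+O(\zeta)]+O(Mw)$. The angle of $S$, multiplied by $b(|\xi|-2)$, satisfies (\ref{hyp}) with $L=O(\mu)=o(M)$. With $\Lambda=\zeta M$, the right side of (\ref{smooth}) is smaller than any power of $1/M$. The three lengths total at most $[|\kappa|m(R)+O(\zeta)+o(1)]M$, and a small enough $\zeta$ proves the claim.

{\it D. Exact rotations on a discrete set.} Let $F_0=0$, and let $F_1,\dots,F_N$ be arbitrary angles. There is a sequence of length $8\pi\sqrt N$ with $u(\sqrt j)=e^{-iF_j\sigma_z}$ for all $0\le j\le N$.

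We use the dual polynomial of Cand\`es and Fernandez-Granda (Sec.~2 of Ref.~\cite{CFG}), whose application to exact signal processing also appears in Ref.~\cite{Eig}. Their result is as follows. If $d\ge128$ and points $t_j\in\mathbb R/\mathbb Z$ are separated by at least $2/d$, then any unimodular values at these points are interpolated by some $q(t)=\sum_{|k|\le d}q_ke^{2\pi ikt}$ with $|q|\le1$.

The numbers $\pm\sqrt j$ are separated by at least $1/(2\sqrt N)$. Put $\tau=4\pi\sqrt N/d$ and prescribe the values $e^{\mp iF_j}$ at $t=\pm\tau\sqrt j/\pi$. For large $d$ these points lie in $[-1/4,1/4]$ and have the required separation. The polynomial $P=[q(t)+q(-t)^*]/2$, with $t=\tau\xi/\pi$, has real coefficients, takes the same values and obeys $|P|\le1$. Fact A and (\ref{close}) give the sequence.

The same construction gives $S=e^{-i\pi\sigma_y/4}$ for all $j\ge1$, with $S=1$ at $j=0$. Conjugating by $S$, we obtain $e^{-iF_j\sigma_x}$ exactly, with length $24\pi\sqrt N$.

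\section{Cross-Kerr Interaction}

We first show that the time scale
\begin{equation}
T_*=2M\left(\frac1{G_a}+\frac1{G_c}\right) \label{Tstar}
\end{equation}
is a speed limit. The argument is the usual one for distinguishing two Hamiltonians \cite{CPR}, and it uses only the fact that $\hat h$ is independent of the photon numbers.

Join two points of the $(x,y)$ plane by a straight segment, parametrised over $[0,1]$. The derivative of the propagator along it is
\begin{equation}
-i\int_0^TU_{T,t}\left(G_a\Delta x\,X_{12}+G_c\Delta y\,X_{34}\right)U_{t,0}\,dt,
\end{equation}
where $U_{t',t}$ propagates from $t$ to $t'$. Its norm is at most $T\max(G_a|\Delta x|,G_c|\Delta y|)$, which therefore bounds the length of the curve traced by $U\ket1$ on the unit sphere. If both points correspond to allowed photon numbers, (\ref{err}) places each end within an arc $2\arcsin(\epsilon/2)\le\pi\epsilon/2$ of its target. Writing $\Delta\Phi$ for the difference of the target phases, we obtain
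\begin{equation}
T\max(G_a|\Delta x|,G_c|\Delta y|)\ge{\rm dist}(\Delta\Phi,2\pi\mathbb Z)-\pi\epsilon. \label{arc}
\end{equation}

Suppose that $M\ge\pi/2$, and put $x_0=1-\pi/(G_aT_*)$ and $y_0=1-\pi/(G_cT_*)$. Since $(1-x_0)+(1-y_0)=\pi/(2M)$, both lie in $[0,1]$, and
\begin{equation}
1-\frac\pi M\le x_0^2y_0^2\le e^{-\pi/M}\le1-\frac\pi M+\frac{\pi^2}{2M^2}.
\end{equation}
Compare $(N_a,N_c)$ with $(\lceil N_ax_0^2\rceil,\lceil N_cy_0^2\rceil)$. Rounding up increases the product of the photon numbers by at most $N_a+N_c$. Thus $0\le\Delta\Phi\le\pi$ and $\Delta\Phi\ge\pi-\pi^2/(2M)-\chi(N_a+N_c)$. The maximum in (\ref{arc}) is at most $\pi/T_*$, and so
\begin{equation}
T_\epsilon\ge T_*\left[1-\epsilon-\frac{\pi}{2M}-\frac{\chi(N_a+N_c)}{\pi}\right]. \label{lower}
\end{equation}
For $M<\pi/2$ the bracket is negative, so (\ref{lower}) holds for all parameters.

We now construct a protocol that approaches this limit. Let $\alpha,\beta\in[2/3,4/3]$ with $\alpha+\beta=2$, and put $M'=M/(\alpha\beta)^2$. Expansion of the quartics gives
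\begin{equation}
Mx^2y^2=M'\left[p_++p_--2p(\alpha x)-2p(\beta y)\right], \label{identity}
\end{equation}
where $p_\pm=p(\alpha x\pm\beta y)$. We implement the terms in three stages, each by Fact C. Until the end of the construction we omit the allowances $\eta M$ in the lengths and the errors $O(Mw^2)$.

The first stage uses the spin $(\sigma_z,\sigma_x)=(X_{12},Z_{12})$ with $\xi=\alpha x$. Its steps are (\ref{free}) with $s_c=0$. Since $\ket1$ is an eigenstate of $\sigma_x$, Fact C multiplies it by $e^{2iM'p(\alpha x)}$ in the time $2M'\alpha m(\alpha)/G_a$.

The second stage uses the known decomposition of a resonant four-level chain into two spins \cite{SSU}. Define
\begin{equation}
\sigma_z^\pm=X_{12}\pm X_{34},\qquad\sigma_x^\pm=X_{23}\mp X_{14}.
\end{equation}
Each of these operators squares to one. Direct multiplication shows that $\sigma_z^\pm$ anticommutes with $\sigma_x^\pm$, and that operators with opposite superscripts commute. Moreover,
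\begin{align}
\sum_\pm(\alpha x\pm\beta y)\sigma_z^\pm&=2(\alpha xX_{12}+\beta yX_{34}),\\
\sigma_x^++\sigma_x^-&=2X_{23}.
\end{align}
Free evolution and pulses of the control field therefore run the same sequence on both spins at once, with $\xi=\alpha x\pm\beta y$. By (\ref{free}), unit length takes the time $2\max(\alpha/G_a,\beta/G_c)$. Fact C with $R=2$ and $\kappa M=M'/2$ has length $M'/3$ and yields
\begin{equation}
V=e^{-iM'[(p_++p_-)X_{23}-(p_+-p_-)X_{14}]/2}.
\end{equation}
The pulse $J$ that flips the sign of level 4 reverses $X_{14}$. As $X_{14}$ and $X_{23}$ commute,
\begin{equation}
JVJV=e^{-iM'(p_++p_-)X_{23}}.
\end{equation}
We conjugate this by a pulse that turns $X_{23}$ into $Z_{32}$. The stage then multiplies $\ket3$ by $e^{-iM'(p_++p_-)}$ and leaves $\ket1$ unchanged. Its duration is $(4M'/3)\max(\alpha/G_a,\beta/G_c)$.

The third stage uses the spin $(X_{34},Z_{34})$ with $\xi=\beta y$ and $s_a=0$. It multiplies $\ket3$ by $e^{2iM'p(\beta y)}$, leaves $\ket1$ unchanged, and takes the time $2M'\beta m(\beta)/G_c$. By (\ref{identity}), the product $W$ of the second and third stages satisfies
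\begin{gather}
W\ket1=\ket1,\qquad W\ket3=e^{-i\Psi}\ket3,\\
\Psi=Mx^2y^2+2M'p(\alpha x).
\end{gather}

To make use of $W$ we must move the atom to level 3. Let $\mathcal T$ be the rotation $e^{-i\pi s(x/w)X_{12}/2}$ followed by a pulse that exchanges levels 2 and 3. Like $S$ above, $\mathcal T$ and its inverse follow from Fact B with length at most $\eta M$. For $x\ge w$ we have $\mathcal T\ket1=-i\ket3$, and therefore
\begin{equation}
\mathcal T^\dagger W\mathcal T\ket1=e^{-i\Psi}\ket1. \label{sandwich}
\end{equation}
For $x<w$ the transfer is incomplete, but $\mathcal T\ket1$ lies in the span of $\ket1$ and $\ket3$, and $\Psi=O(Mw^2)$. Equation (\ref{sandwich}) then holds up to $O(Mw^2)$. Combined with the first stage, it gives $e^{-iMx^2y^2}\ket1$ on the whole square $0\le x,y\le1$.

The total error is $O(M^{1-2\nu})$. The total duration is $T'+O(\eta)T_*$, where
\begin{multline}
T'=2M'\left[\frac23\max\left(\frac{\alpha}{G_a},\frac{\beta}{G_c}\right)\right.\\
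\left.+\frac{\alpha m(\alpha)}{G_a}+\frac{\beta m(\beta)}{G_c}\right]. \label{Tprime}
\end{multline}
For $G_a=G_c=G$ we take $\alpha=\beta=1$. Each stage then lasts $4M/(3G)$, and $T'=4M/G=T_*$. No time is lost because $|p'|$ is maximal at both $\xi=1$ and $\xi=2$, so all three phases are steepest at the corner $x=y=1$ that sets the speed limit.

For unequal couplings, the symmetry of (\ref{Tprime}) lets us assume $G_a\ge G_c$. Choose $\alpha/\beta=\min(2,G_a/G_c)$, and put $\lambda=(G_a-G_c)/(G_a+G_c)$. Substitution of (\ref{slope}) gives
\begin{equation}
\rho\equiv\frac{T'}{T_*}=
\begin{cases}
1+\dfrac{\lambda^2(3+\lambda)}{6(1-\lambda^2)},&G_a\le2G_c,\\[3mm]
\dfrac{25G_a+27G_c}{24(G_a+G_c)},&G_a\ge2G_c.
\end{cases}
\end{equation}
Both expressions are largest at $G_a=2G_c$, so $\rho\le77/72<1.07$.

Given $0<\gamma<1$, choose $\nu>(1+\gamma)/2$ and rescale $\eta$. We have shown that for every $\eta>0$ there is an $M_0(\eta,\gamma)$, independent of the couplings and photon numbers, such that
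\begin{equation}
T_\epsilon\le(1+\eta)\rho\,T_*\qquad(M\ge M_0,\ \epsilon\ge M^{-\gamma}). \label{upper}
\end{equation}

Equations (\ref{lower}) and (\ref{upper}) give the main result. Let $M\to\infty$, $\chi(N_a+N_c)\to0$ and $\epsilon\to0$ with $\epsilon\ge M^{-\gamma}$. Then
\begin{equation}
1-o(1)\le\frac{T_\epsilon}{T_*}\le\rho+o(1).
\end{equation}
The largest attainable strength $\chi/T_\epsilon$ is thus asymptotically
\begin{equation}
K_{\max}=\frac{g_ag_c}{2\sqrt{N_aN_c}\,\left(g_a\sqrt{N_a}+g_c\sqrt{N_c}\right)} \label{Kmax}
\end{equation}
whenever $G_a=G_c$, and lies between $(72/77)K_{\max}$ and $K_{\max}$ otherwise. For $g_a=g_c=g$ and $N_a=N_c=n$,
\begin{equation}
K_{\max}=\frac{g}{4n^{3/2}}. \label{Kbal}
\end{equation}

It is instructive to compare (\ref{Kbal}) with the stationary scheme. Evaluating the Rabi frequencies at $n$ photons, (\ref{static}) gives
\begin{equation}
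\frac{|K|}{K_{\max}}\approx2\,\frac{\Omega_a^2}{|\Omega_b|^2}\,\frac{\Omega_c}{|\delta_3|},
\end{equation}
a product of the small parameters of that scheme. Equation (\ref{static}) also departs from a bilinear function by a fraction of order $\Omega_a^2/|\Omega_b|^2$, which must be kept below about $\epsilon/M$. On this estimate the stationary gate is slower than ours by a factor exceeding $M/\epsilon$. A dispersive shift derived from the coupling $g$ must be small compared with $g/\sqrt n$. The two-mode gate of Ref.~\cite{FL} therefore takes much longer than $\sqrt n/g$, and is slower by a factor exceeding $1/(\chi n)$.

Finally we consider larger angles, for which the discreteness of the photon number allows a shorter time than $T_*$. Apply (\ref{arc}) to $(N_a,n_c)$ and $(N_a-1,n_c)$ with $n_c=\min(N_c,\lfloor\pi/\chi\rfloor)$. Here $G_a|\Delta x|\le g_a/\sqrt{N_a}$ and $\Delta\Phi=\chi n_c\le\pi$, so
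\begin{equation}
T_\epsilon\ge\frac{\sqrt{N_a}}{g_a}\left[\min\left(\chi N_c,\frac\pi2\right)-\pi\epsilon\right]. \label{lower2}
\end{equation}

For a matching protocol we use, as in Ref.~\cite{FL}, the identity $2n_an_c=(n_a+n_c)^2-n_a^2-n_c^2$. Define $\bar g^{-2}=g_a^{-2}+g_c^{-2}$ and
\begin{equation}
\ket r=\frac{\bar g}{g_a}\ket2+\frac{\bar g}{g_c}\ket3,\qquad
\ket f=\frac{\sqrt{n_a}\ket1+\sqrt{n_c}\ket4}{\sqrt{n_a+n_c}}.
\end{equation}
Rapidly repeat the pulse that flips the sign of the combination of $\ket2$ and $\ket3$ orthogonal to $\ket r$. By the Lie-Trotter formula, the evolution converges to that generated by
\begin{equation}
\bar g\sqrt{n_a+n_c}\,\left(\ket f\bra r+\ket r\bra f\right).
\end{equation}
This defines a spin with $\xi=\sqrt{n_a+n_c}$ and $\sigma_x=\ket r\bra r-\ket f\bra f$. Its pulses apply one phase to $\ket r$ and the opposite phase to $\ket1$ and $\ket4$.

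Fact D now provides every step. We apply the phase $e^{i\chi n_a^2/2}$ to $\ket1$, and transfer $\ket1$ to $\ket2$ for all $n_a\ge1$ with $e^{-i\pi X_{12}/2}$. After a pulse to $\ket3$ we apply $e^{i\chi n_c^2/2}$, and after a pulse to $\ket r$ we apply $e^{-i\chi(n_a+n_c)^2/2}$. We then return to $\ket2$ and undo the transfer. For $n_a=0$ the atom stays in $\ket1$ and acquires a phase independent of $n_c$, which a pulse removes just before the last step. Adding the durations gives, for every $\chi$ and every $\epsilon>0$,
\begin{equation}
T_\epsilon\le8\pi\left[\frac{5\sqrt{N_a}}{g_a}+\frac{3\sqrt{N_c}}{g_c}+\frac{3\sqrt{N_a+N_c}}{\bar g}\right]. \label{upper2}
\end{equation}

For equal couplings and cutoffs the right side is $112\pi\sqrt n/g$. We combine (\ref{upper}) and (\ref{upper2}) with (\ref{lower}) when $\chi n\le\pi/8$, and with (\ref{lower2}) otherwise. For large $M$ and $M^{-\gamma}\le\epsilon\le1/16$, this determines the order of the shortest time throughout $0<\chi\le\pi$:
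\begin{equation}
T_\epsilon=\Theta\!\left(\frac{\sqrt n}{g}\min(1,\chi n)\right). \label{order}
\end{equation}

\section{Limitations}

The rate (\ref{Kmax}) is asymptotic in the total phase $M$, and we have not optimised $M_0$. It is the average rate of a gate, since the atom is entangled with the fields at intermediate times. We have proved the constant to be exact only for $G_a=G_c$, and for $\chi n\gtrsim1$ we have determined only the order of the time.

The controls must be fast. The protocol behind (\ref{upper}) contains $O(M)$ pulses, so pulses of duration $t_p$ add an error $O(Mt_p\max(G_a,G_c))$. The accuracy in (\ref{upper2}) likewise improves only as the pulses become stronger and more frequent. In a real atom the amplitudes are limited by the rotating-wave approximation and by neighbouring levels.

We have also neglected loss. If the atomic decay rates are at most $\Gamma$ and the cavity decay rates are $\Gamma_a$ and $\Gamma_c$, the probability of a quantum jump is at most $T(\Gamma+\Gamma_aN_a+\Gamma_cN_c)$. A shorter gate reduces cavity loss, but our sequences populate the excited levels. The dark-state scheme may therefore be preferable when spontaneous emission dominates.

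The constant in (\ref{Kmax}) refers to the pure gate (\ref{gate}). Tolerating arbitrary additional single-mode phases can improve it by at most a factor of four. To see this, apply (\ref{arc}) at $n_c=0$ and at $n_c=N_c$, each time comparing $N_a$ with $\lceil N_a(1-\pi/2M)^2\rceil$. The two values of $\Delta\Phi$ differ by $\pi-o(1)$ whatever the single-mode phases, while $|\Delta x|\le\pi/(2M)$. Hence $T\ge(1-o(1))M/G_a$. The same holds with $G_c$, and the larger bound is at least $(1-o(1))T_*/4$.

\section{Conclusion}

We have derived a speed limit for the cross-Kerr interaction generated by one N-type atom, and have attained it by time-dependent control of the same four levels. With coupling $g$ and up to $n$ photons in each mode, the maximal strength for angles $n^{-2}\ll\chi\ll n^{-1}$ is asymptotically $g/(4n^{3/2})$. The weak-probe and large-detuning conditions of the dark-state scheme are not needed to obtain a pure cross-Kerr gate. Any angle can be reached, with arbitrarily small error, in a time of order $\sqrt n/g$.

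\end{document}
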